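\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\mbf}{\mathbf}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\sw}{\sigma_w^2}
\newcommand{\st}{\sigma_t^2}
\newcommand{\Rbin}{R_{\mathrm{bin}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A Volume Argument for the Gaussian AVC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian arbitrarily varying channel (AVC), one code must withstand every jamming signal of bounded power. Sarwate and Gastpar proved that $O(\log n)$ shared random bits suffice to reach the randomized coding capacity at blocklength $n$. We give a short, self-contained proof that never discretizes the jammer. Averaging the error condition over a fixed number of codebooks eliminates the jamming signal, and it remains to compute the volume of a product of two balls. With $K$ keys we obtain error $O(1/K)$ in place of $o(n/K)$, so any unbounded amount of common randomness is enough. As supplements, we derive their dirty paper rate from the same volume bound and shorten their analysis of a single-antenna jammer.
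\end{abstract}

\section{Introduction}

Arbitrarily varying channels describe communication when part of the noise is chosen by an opponent \cite{BBT}. In the Gaussian AVC (GAVC), a transmitter of power $\Gamma$ faces white noise of variance $\sw$ and a jammer of power $\Lambda$. With unlimited common randomness the capacity is the one obtained by counting the jammer as more white noise \cite{HN}. Deterministic codes reach this rate under average error if $\Gamma>\Lambda$, and reach no positive rate otherwise \cite{CN}. Sarwate and Gastpar \cite[Theorems 1 and 2]{SG} showed that a key of $O(\log n)$ bits recovers the full randomized capacity, under maximal error and for all powers. This is the theorem whose proof we simplify.

The difficulty is that the jammer has a continuum of choices. The proof in \cite{SG} follows the discrete arguments of Ahlswede \cite{Ahl} and of Hughes and Thomas \cite{HT}. It imports a code with exponentially small error, bounds its minimum distance, and draws random rotations of it. A concentration inequality handles one jamming vector, and a sphere covering theorem supplies a net of such vectors. Perturbation and monotonicity arguments then pass from the net to the sphere and from the sphere to the ball. The later work on related models that we know of also discretizes. Haddadpour et al.\ \cite{HJBJ} treat stochastic encoders for $\Gamma>\Lambda$ by concentration, a net and a perturbation lemma. Zhang et al.\ \cite{ZVJS} treat jammers with a noisy view of the codeword by quantization and list decoding, and use a short key to select from the list.

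We ask instead whether $m$ independent codebooks, for a constant $m$, can fail on a common interference vector. One codeword from each gives a point of $\mathbb{R}^{mn}$, while the interference repeats itself and so lies in a fixed subspace of dimension $n$. Projecting out this subspace removes all of the jammer's choices at once, and costs only a fraction $1/m$ of the dimensions.

Our results follow the three models of \cite{SG}:
\begin{enumerate}
\item Section \ref{sec:cr} proves the common randomness theorem, with a sharper error bound. It needs no base code, minimum distance bound, rotations, concentration over keys, net, or extension argument. The only outside facts are the volume of a Euclidean ball and the usual tail bounds for Gaussian noise.
\item Section \ref{sec:dpc} applies the same idea to $m$ transmissions with a single codebook. This proves the dirty paper theorem \cite[Theorem 4]{SG} without the coding theorem of \cite{CN}, on which the original proof relies.
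\item Section \ref{sec:mimo} obtains the worst direction for a rank-one jammer \cite[Theorem 7]{SG} from a weighted average.
\end{enumerate}
The proof of the main theorem is complete at the end of Section \ref{sec:cr}.

Several ingredients are borrowed. Drawing one codebook per key goes back to \cite{Ahl}, and scaling the output before decoding is familiar from Erez and Zamir \cite{EZ}. Measuring a list of points by its mean squared distance from the centroid is standard in multiple packing, and Lemma \ref{lem:vol} is a crude, shifted version of estimates of Zhang and Vatedka \cite{ZV1,ZV2}. Boche and N\"otzel \cite{BN} showed, for quantum AVCs with finitely many states, that order $1/\varepsilon$ keys suffice for error $\varepsilon$ at all large blocklengths. Our contribution is the averaging step \eqref{eq:avg}, which reduces the Gaussian coding problem to the volume bound.

\section{Limited Common Randomness}\label{sec:cr}

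\subsection{Channel model}

The channel maps $\mbf{x}\in\mathbb{R}^n$ to
\[
\mbf{Y}=\mbf{x}+\mbf{s}+\mbf{W},\qquad
\norm{\mbf{x}}^2\le n\Gamma,\quad \norm{\mbf{s}}^2\le n\Lambda,\quad
\mbf{W}\sim\mathcal{N}(0,\sw I),
\]
where $\Gamma,\Lambda>0$ and $\sw\ge0$. An $(n,N,K)$ randomized code consists of encoders $\phi_k:[N]\to\mathbb{R}^n$ obeying the power constraint, decoders $\psi_k:\mathbb{R}^n\to[N]$, and a random key $k\in[K]$ that is independent of $\mbf{W}$. Its maximal error is
\[
\varepsilon=\sup_{\norm{\mbf{s}}^2\le n\Lambda}\ \max_{i\in[N]}\
\prob_{k,\mbf{W}}\big(\psi_k(\phi_k(i)+\mbf{s}+\mbf{W})\ne i\big).
\]
A rate $R$ is achievable if $\varepsilon\to0$ along a sequence of codes with $N=\lceil e^{nR}\rceil$. Logarithms are natural. When the key is unrestricted, the supremum of the achievable rates is \cite{HN}
\[
C_r=\frac12\log\left(1+\frac{\Gamma}{\Lambda+\sw}\right).
\]
Our proofs use this formula only as the definition of $C_r$.

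\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $0<R<C_r$ there are constants $m$ and $c>0$ such that, for all sufficiently large $n$ and every $K\le e^{cn}$, some $(n,\lceil e^{nR}\rceil,K)$ randomized code has maximal error
\[
\varepsilon\le \frac{m}{K}.
\]
\end{theorem}

\begin{corollary}[Theorems 1 and 2 of \cite{SG}]
Let $0<R<C_r$ and $\zeta>0$. If $K(n)/n\to\infty$ and $n^{-1}\log(K(n)/n)\to0$, then for all large $n$ there is a code of rate $R$ with $K(n)$ keys and maximal error at most $\zeta n/K(n)$. In particular, $O(\log n)$ bits of key achieve every rate below $C_r$.
\end{corollary}

Indeed, $K(n)\le e^{cn}$ and $m\le\zeta n$ for large $n$. For the last sentence take $K(n)=n^2$.

The conclusion of \cite{SG} asks whether logarithmically many bits are necessary. They are not, since by Theorem \ref{thm:main} the number of keys may tend to infinity arbitrarily slowly. When $\Lambda\ge\Gamma$ the order $1/K$ is optimal, by the usual symmetrization argument \cite{BBT,CN}. Some key $k$ has probability at least $1/K$. Given this key, message $1$ jammed by $\phi_k(2)$ and message $2$ jammed by $\phi_k(1)$ have the same output distribution, so $\varepsilon\ge1/(2K)$.

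\subsection{Analysis}

Divide all vectors by $\sqrt{n\Gamma}$, so that the permitted inputs form the unit ball $\ball\subset\mathbb{R}^n$. Since $\nu/(1+\nu)=e^{-2C_r}$ at $\nu=(\Lambda+\sw)/\Gamma$, we can fix $\nu>(\Lambda+\sw)/\Gamma$ and $\delta\in(0,1)$ with
\[
r^2:=\frac{\nu}{1+\nu}+\delta<e^{-2R}.
\]
Put $\lambda=1/(1+\nu)$ and $N=\lceil e^{nR}\rceil$. The code is as follows.
\begin{enumerate}
\item Draw codewords $\mbf{X}(k,i)$, for $k\in[K]$ and $i\in[N]$, independently and uniformly from $\ball$.
\item The key $k$ is uniform on $[K]$, and message $i$ is sent as $\mbf{X}(k,i)$.
\item The decoder outputs a $j$ minimizing $\norm{\mbf{X}(k,j)-\lambda\mbf{Y}}$.
\end{enumerate}
We need one estimate about random points in a ball.

\begin{lemma}\label{lem:vol}
Fix $m\ge2$ and let $n$ be sufficiently large in terms of $m$. If $\mbf{X}_1,\dots,\mbf{X}_m$ are independent and uniform on $\ball$, then for all fixed $\mbf{a}_1,\dots,\mbf{a}_m\in\mathbb{R}^n$ and $t>0$,
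\[
\prob\left(\exists\,\mbf{u}\in\mathbb{R}^n:\
\frac1m\sum_{l=1}^m\norm{\mbf{X}_l-\mbf{a}_l-\mbf{u}}^2\le t^2\right)
\le (em)^{n/2}\,t^{(m-1)n}.
\]
\end{lemma}

\begin{proof}
Regard $(\mbf{X}_1,\dots,\mbf{X}_m)$ as a point of $\mathbb{R}^{mn}$, and let $D=\{(\mbf{u},\dots,\mbf{u}):\mbf{u}\in\mathbb{R}^n\}$. The projection of this point onto $D$ has length at most $\sqrt m$. On the event in question, its projection onto $D^\perp$ is within $t\sqrt m$ of the projection of $(\mbf{a}_1,\dots,\mbf{a}_m)$. The point therefore lies in a fixed product of two balls, of dimensions $n$ and $(m-1)n$. The unit ball of $\mathbb{R}^d$ has volume $v_d=(2\pi e/d)^{d/2}e^{o(d)}$, so the probability is at most
\[
\frac{v_n m^{n/2}\cdot v_{(m-1)n}(t\sqrt m)^{(m-1)n}}{v_n^m}
=\left[m\left(\frac{m}{m-1}\right)^{m-1}\right]^{n/2}e^{o(n)}\,t^{(m-1)n}.
\]
The $o(n)$ term depends only on $m$ and $n$, and $(m/(m-1))^{m-1}<e$.
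\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=\max\{e^Rr,\sqrt{1-\delta^2}\}<1$, and fix $m\ge2$ so large that
\[
e^{2R}\sqrt{em}\;\theta^{m-1}\le e^{-2}.
\]
We claim that for large $n$ and $K\le e^{n/m}$, some realization of the code has the following property:
\begin{quote}
$(*)$ For every message $i$ and every $\mbf{z}$ with $\norm{\mbf{z}}^2\le\nu$, there are at most $m-1$ keys $k$ for which $\mbf{X}(k,i)+\mbf{z}$ is decoded incorrectly.
\end{quote}

Suppose that $m$ distinct keys fail for the same $i$ and $\mbf{z}$. For the $l$-th of these keys, let $\mbf{X}_l$ be the codeword of $i$ and let $\mbf{X}'_l$ be the codeword chosen by the decoder. Then $\mbf{X}'_l$ is at least as close to $\lambda(\mbf{X}_l+\mbf{z})$ as $\mbf{X}_l$ is. Averaging over $l$, with $\bar{\mbf{X}}=\frac1m\sum_l\mbf{X}_l$, gives
\begin{equation}\label{eq:avg}
\frac1m\sum_{l}\norm{\mbf{X}'_l-\lambda\mbf{X}_l-\lambda\mbf{z}}^2
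\le\frac1m\sum_{l}\norm{(1-\lambda)\mbf{X}_l-\lambda\mbf{z}}^2
\le\frac{\nu}{1+\nu}+\norm{\bar{\mbf{X}}}.
\end{equation}
For the last step, expand the square and use $(1-\lambda)^2+\lambda^2\nu=\nu/(1+\nu)$ and $2\lambda\sqrt\nu\le1$.

If $\norm{\bar{\mbf{X}}}\le\delta$, then by \eqref{eq:avg} the event of Lemma \ref{lem:vol} occurs for the points $\mbf{X}'_l$, with $\mbf{a}_l=\lambda\mbf{X}_l$ and $t=r$. Otherwise
\[
\frac1m\sum_l\norm{\mbf{X}_l-\bar{\mbf{X}}}^2
=\frac1m\sum_l\norm{\mbf{X}_l}^2-\norm{\bar{\mbf{X}}}^2\le1-\delta^2,
\]
and it occurs for the points $\mbf{X}_l$, with $\mbf{a}_l=0$ and $t=\sqrt{1-\delta^2}$. Neither event involves $\mbf{z}$.

There are $N\le2e^{nR}$ choices for the message, at most $K^m$ for the keys, and $(N-1)^m\le e^{mnR}$ for the wrong messages, which enter only the first event. For each fixed choice the $2m$ codewords are independent, so in the first event we may condition on the $\mbf{X}_l$. By Lemma \ref{lem:vol}, the probability that $(*)$ fails is at most
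\[
2e^{nR}K^m(em)^{n/2}\left(e^{mnR}r^{(m-1)n}+(1-\delta^2)^{(m-1)n/2}\right)
\le4K^m\left(e^{2R}\sqrt{em}\;\theta^{m-1}\right)^n\le4e^{-n}.
\]
This proves the claim.

Fix a code satisfying $(*)$. The total interference $\mbf{z}=(\mbf{s}+\mbf{W})/\sqrt{n\Gamma}$ is independent of the key. Hence for every message and every $\mbf{s}$ the error probability is at most
\[
\frac{m-1}{K}+\prob\left(\norm{\mbf{s}+\mbf{W}}^2>n\Gamma\nu\right).
\]
Write $\Gamma\nu=\Lambda+\sw+2\eta$ with $\eta>0$. The last event requires $\norm{\mbf{W}}^2>n(\sw+\eta)$ or $2\ip{\mbf{s}}{\mbf{W}}>n\eta$, and $\ip{\mbf{s}}{\mbf{W}}$ is a centered Gaussian of variance at most $n\Lambda\sw$. By the chi-square and Gaussian tail bounds, the event has probability at most $e^{-cn}$ for large $n$, uniformly in $\mbf{s}$, for some $c\in(0,1/m]$. For $K\le e^{cn}$ we conclude that $\varepsilon\le m/K$.
\end{proof}

\section{Dirty paper coding}\label{sec:dpc}

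Costa \cite{Costa} showed that Gaussian interference known to the transmitter costs no rate. Sarwate and Gastpar observed that against a jammer it can even help. There is no key in their model, so we average over independent transmissions instead.

\subsection{Channel model}

The output is now $\mbf{Y}=\mbf{X}+\mbf{T}+\mbf{s}+\mbf{W}$, where $\mbf{T}\sim\mathcal{N}(0,\st I)$ is independent of $\mbf{W}$. The input $\mbf{X}$ is a function of the message and of $\mbf{T}$, with $\norm{\mbf{X}}^2\le n\Gamma$. The decoder sees only $\mbf{Y}$. Let $\bar\varepsilon$ be the supremum over $\norm{\mbf{s}}^2\le n\Lambda$ of the error probability for a uniform message, and let $\bar C_d$ be the corresponding capacity. For $\alpha\in\mathbb{R}$ and $|\rho|<1$, put
\begin{align*}
P_U&=\Gamma+2\alpha\rho\sqrt{\Gamma\st}+\alpha^2\st, &
P_I&=\Lambda+\sw,\\
Q&=\Big(\Gamma+(1+\alpha)\rho\sqrt{\Gamma\st}+\alpha\st\Big)^2\big/P_U, &
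P_Y&=\Gamma+2\rho\sqrt{\Gamma\st}+\st+P_I.
\end{align*}

\subsection{Main result}

\begin{theorem}[Theorem 4 of \cite{SG}]\label{thm:dpc}
For every $(\alpha,\rho)$ with $Q>\Lambda$,
\begin{equation}\label{eq:dpc}
\bar C_d\ge\frac12\log\frac{(1-\rho^2)\Gamma P_Y}{(1-\alpha)^2(1-\rho^2)\Gamma\st+P_IP_U}.
\end{equation}
\end{theorem}

The case $\st=0$ is the achievability theorem of Csisz\'ar and Narayan \cite{CN}.

\subsection{Analysis}

Choose the unit of power so that $Q=1$, and divide all vectors by $\sqrt n$. Then $\Lambda<1$. Let $X,T$ be centered scalar Gaussians with variances $\Gamma,\st$ and covariance $\rho\sqrt{\Gamma\st}$. Let $V=\gamma(X+\alpha T)$ be the orthogonal projection of $X+T$ onto $X+\alpha T$. Then $\Var V=\Cov(V,X+T)=Q=1$, so $\gamma\ne0$ and $P_Y>1$. Set $\lambda=1/P_Y$ and
\[
R_U=-\frac12\log(1-\lambda),\qquad \Rbin=\frac12\log\frac{P_U}{(1-\rho^2)\Gamma}.
\]
Computing the determinant of the covariance matrix of $(X+\alpha T,X+T)$ in two ways gives $P_U(P_Y-P_I-1)=(1-\alpha)^2(1-\rho^2)\Gamma\st$. The right side of \eqref{eq:dpc} is therefore $R_U-\Rbin$, which we may assume is positive.

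Suppose that $\st>0$. The correlation $\kappa$ of $V$ and $T$ satisfies $1-\kappa^2=e^{-2\Rbin}$. Fix $R>0$ and $R'>\Rbin$ with $R+R'<R_U$. We use binning, as in \cite{Costa,SG}.
\begin{enumerate}
\item Give each of the $N=\lceil e^{nR}\rceil$ messages a bin of $N'=\lceil e^{nR'}\rceil$ codewords, all independent and uniform on $\ball$.
\item Let $\mbf{e}=\mbf{T}/\norm{\mbf{T}}$ if $\kappa\ge0$, and $\mbf{e}=-\mbf{T}/\norm{\mbf{T}}$ otherwise. The encoder takes the first codeword $\mbf{V}$ of the bin that lies in the cap $\{\mbf{v}\in\ball:\ip{\mbf{v}}{\mbf{e}}\ge|\kappa|\}$, or the first codeword of the bin if none does. It sends $\mbf{X}=\mbf{V}/\gamma-\alpha\mbf{T}$, shortened to length $\sqrt\Gamma$ if it is longer.
\item The decoder outputs the bin of a codeword having the largest inner product with $\mbf{Y}$.
\end{enumerate}
If $\st=0$, the best choice in \eqref{eq:dpc} is $\rho=0$. We then take $R'=0$ and send the only codeword of the bin.

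\begin{lemma}\label{lem:enc}
Let $\mbf{Z}=\mbf{X}+\mbf{T}+\mbf{W}$. In probability as $n\to\infty$,
\[
\norm{\mbf{V}}^2\to1,\qquad \ip{\mbf{V}}{\mbf{Z}}\to1,\qquad \norm{\mbf{Z}}^2\to P_Y-\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\st>0$. One coordinate of a uniform point of $\ball$ has density proportional to $(1-t^2)^{(n-1)/2}$. The cap thus has probability $e^{-n\Rbin+o(n)}$, and the bin meets it with probability tending to one. Given this event and $\mbf{T}$, the vector $\mbf{V}$ is uniform on the cap, and the same density shows that $\ip{\mbf{V}}{\mbf{e}}\to|\kappa|$. Each slice of the cap orthogonal to $\mbf{e}$ is an $(n-1)$-ball, whose volume concentrates at its boundary, so $\norm{\mbf{V}}\to1$.

Hence the Gram matrix of $(\mbf{V},\mbf{T})$ tends to the covariance matrix of $(V,T)$, as it plainly does when $\st=0$. In particular $\norm{\mbf{V}/\gamma-\alpha\mbf{T}}^2\to\Gamma$, so shortening has a vanishing effect. Adding the independent noise $\mbf{W}$ gives the stated limits.
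\end{proof}

The proof below separates repeated wrong codewords from distinct ones. This parallels the use of reverse list decoding and list decoding in \cite{ZVJS}.

\begin{proof}[Proof of Theorem \ref{thm:dpc}]
Choose $\delta>0$ with $\sqrt\Lambda+3\delta<1$ and $r^2:=1-\lambda+7\delta<e^{-2(R+R')}$. Then choose an integer $L>P_Y/\delta^2$ such that
\[
q:=e^{R+R'}\sqrt{eL}\,\big(e^{R+R'}r\big)^{L-1}<1.
\]
Run $m=3L^2$ trials with the same random code and with independent messages, interference and noise. Let $\mbf{V}_l,\mbf{Z}_l$ belong to trial $l$. Let $F$ be the event that, for some single $\mbf{s}$ with $\norm{\mbf{s}}^2\le\Lambda$, every trial $l$ has a \emph{rival}: a codeword $\mbf{V}'_l$ outside its own bin with
\[
\ip{\mbf{V}'_l}{\mbf{Y}_l}\ge\ip{\mbf{V}_l}{\mbf{Y}_l},\qquad\text{where }\mbf{Y}_l=\mbf{Z}_l+\mbf{s}.
\]
For a fixed code and a fixed $\mbf{s}$ the trials fail independently, so $\bar\varepsilon^{\,m}\le\prob(F\mid\text{code})$. It therefore suffices to show that $\prob(F)\to0$.

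The $m$ messages are distinct with probability tending to one, so fix distinct values for them. The pairs $(\mbf{V}_l,\mbf{Z}_l)$ are then independent, rotationally invariant and bounded in probability. Inner products between different trials thus tend to zero in probability. For a set $A$ of $L$ trials, let a bar denote the average over $A$. By Lemma \ref{lem:enc}, $\|\bar{\mbf{V}}\|^2\to1/L$ and $\|\bar{\mbf{Z}}\|^2\to(P_Y-\Lambda)/L$, and both limits are below $\delta^2$. So with probability tending to one, for all $A$ and all permitted $\mbf{s}$,
\begin{equation}\label{eq:typ}
\frac1L\sum_{l\in A}\ip{\mbf{V}_l}{\mbf{Y}_l}\ge1-2\delta,\qquad
\|\bar{\mbf{Y}}\|\le\sqrt\Lambda+\delta,\qquad
\frac1L\sum_{l\in A}\norm{\mbf{Y}_l}^2\le P_Y+3\delta.
\end{equation}

Suppose that $F$ and \eqref{eq:typ} both hold, and select one rival per trial. No $L$ trials share a rival $\mbf{V}'$, since that would give $1-2\delta\le\langle\mbf{V}',\bar{\mbf{Y}}\rangle\le\sqrt\Lambda+\delta$. Hence some $3L$ trials have distinct rivals. Join two of these trials if the rival of one lies in the bin of the other. Every subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. Repeatedly selecting such a vertex and removing it with its neighbors gives a set $A$ of $L$ trials with no edges. The rivals of these trials are distinct and lie outside all $L$ of their bins. By \eqref{eq:typ},
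\[
\frac1L\sum_{l\in A}\norm{\mbf{V}'_l-\lambda\mbf{Z}_l-\lambda\mbf{s}}^2
\le1-2\lambda(1-2\delta)+\lambda^2(P_Y+3\delta)\le r^2.
\]
For a fixed $A$ and fixed distinct indices outside its bins, the indexed codewords are independent, uniform on $\ball$, and independent of $(\mbf{Z}_l)_{l\in A}$. Lemma \ref{lem:vol} and a union bound now give
\[
\prob(F)\le o(1)+2^m(NN')^L(eL)^{n/2}r^{(L-1)n}\le o(1)+2^m4^Lq^n\to0.\qedhere
\]
\end{proof}

\section{Rank-limited jammers}\label{sec:mimo}

\subsection{Channel model}

The last model of \cite{SG} has $M$ parallel channels with positive definite noise covariance $\Sigma_W=\diag(\sigma_1^2,\dots,\sigma_M^2)$. The jammer is confined to the direction of an unknown unit vector $\mbf{g}\in\mathbb{R}^M$. The problem considered there is to maximize $\min_{\mbf{g}}J(\Sigma_X,\mbf{g})$ over covariance matrices with $\tr\Sigma_X\le\Gamma$, where
\[
J(\Sigma_X,\mbf{g})=\frac12\log\frac{\det(\Sigma_X+\Sigma_W+\Lambda\mbf{g}\mbf{g}^T)}{\det(\Sigma_W+\Lambda\mbf{g}\mbf{g}^T)}.
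\]

\subsection{Main result}

\begin{theorem}[Theorem 7 of \cite{SG}]\label{thm:mimo}
Every maximizing $\Sigma_X$ is diagonal. If $\Sigma_X=\diag(\Gamma_1,\dots,\Gamma_M)$, then $J$ is minimized by any coordinate vector $\mbf{g}=\mbf{e}_i$ whose index maximizes
\[
h_i=\frac{\Gamma_i/\sigma_i^2}{\Gamma_i+\sigma_i^2+\Lambda}.
\]
\end{theorem}

\subsection{Analysis}

\begin{proof}[Proof of Theorem \ref{thm:mimo}]
Let $\Sigma_X$ be diagonal. Since $\det(A+\Lambda\mbf{g}\mbf{g}^T)=(1+\Lambda\mbf{g}^TA^{-1}\mbf{g})\det A$ for invertible $A$, and $\sum_ig_i^2=1$,
\[
e^{2J}=\frac{\det(\Sigma_X+\Sigma_W)}{\det\Sigma_W}\cdot
\frac{\sum_ig_i^2\big(1+\Lambda/(\Gamma_i+\sigma_i^2)\big)}{\sum_ig_i^2\big(1+\Lambda/\sigma_i^2\big)}.
\]
The last fraction is the average of the numbers $1/(1+\Lambda h_i)$ with weights $g_i^2(1+\Lambda/\sigma_i^2)$. It is smallest when all the weight is on a largest $h_i$.

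Diagonality follows as in \cite{SG}. Let $\Sigma_X^\circ$ be the diagonal part of a nondiagonal $\Sigma_X$, and let $\mbf{e}_i$ be a worst direction for $\Sigma_X^\circ$. Hadamard's inequality is strict for a nondiagonal positive definite matrix, so $J(\Sigma_X,\mbf{e}_i)<J(\Sigma_X^\circ,\mbf{e}_i)=\min_{\mbf{g}}J(\Sigma_X^\circ,\mbf{g})$.
\end{proof}

\section{Conclusion}

A jammer that does not know the key must use one signal against every codebook. Viewed across $m$ codebooks, that signal occupies only $n$ of the $mn$ dimensions, and a volume count shows that it defeats a bounded number of them. This gives the common randomness theorem of \cite{SG} and shows that, for $\Lambda\ge\Gamma$, an unbounded key is both necessary and sufficient.

We have not optimized $m$, and it would be interesting to know how the best constant in Theorem \ref{thm:main} depends on $C_r-R$. Our argument also leaves open the conjecture of \cite{SG} that the dirty paper scheme is optimal.

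\end{document}
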